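\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}

\title{Random Subspaces and their Application to a Short Proof\\ that Low-degree PTFs are Robustly Learnable}
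\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Kane, Kontonis, Liu and Zarifis showed that degree-$d$ polynomial threshold functions (PTFs) can be learned under the Gaussian distribution, in polynomial time and with error $O_{c,d}(\opt^{1-c})+\eps$ for any $c>0$, when an adversary replaces an $\opt$-fraction of the examples. We give a short proof of this theorem that neither decomposes polynomials nor partitions space. The proof also gives more. The hypothesis is a single degree-$d$ PTF, its error is $O_d(\opt\log^{O(d)}(1/\opt))+\eps$, and the running time is $O_d(1)\,(n/\eps)^{O(d)}$.

The key fact is that a random subspace of dimension $O(\log^2(1/\alpha))$ meets any given set of Gaussian measure $\alpha$ with constant probability. On such a subspace the degree-$d$ polynomials have polylogarithmic dimension, so an elementary determinant argument applies with no loss in $n$.
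\end{abstract}

\section{Introduction}\label{sec:intro}

A polynomial threshold function (PTF) of degree $d$ labels a point $\x\in\R^n$ by $\sign(p(\x))$, where $p$ is a real polynomial of degree at most $d$ and $\sign(0)=1$. Halfspaces are the case $d=1$. From clean examples, PTFs can be learned by linear programming. This paper concerns examples that have been tampered with, in the following model, which goes back to~\cite{BEK02}.

\begin{definition}[Strong Contamination, or Nasty Noise]\label{def:model}
Let $f$ be an unknown degree-$d$ PTF and let $0<\opt<1/2$. A \emph{clean sample} consists of $N$ pairs $(\x_i,f(\x_i))$, where the $\x_i$ are independent standard Gaussian vectors. An adversary who sees the whole sample replaces at most $\opt\cdot N$ pairs by arbitrary elements of $\R^n\times\{\pm1\}$. The learner receives the result, called an \emph{$\opt$-corrupted sample}. The \emph{error} of a hypothesis is the Gaussian measure of the set on which it differs from $f$.
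\end{definition}

The main theorem of Diakonikolas, Kane, Kontonis, Liu and Zarifis~\cite[Theorems 1.2 and 7.1]{DKKLZ24} says that, for every $c>0$, error $O_{c,d}(\opt^{1-c})+\eps$ can be reached in this model with $n^{O(d)}\poly_{c,d}(1/\eps)$ samples and time. Their hypothesis is a decision list of PTFs. We give a short proof of the following stronger statement (Theorem~\ref{thm:formal} is the formal version).

\begin{theorem}[Main Learning Result]\label{thm:main}
Degree-$d$ PTFs on $\R^n$ can be learned under the Gaussian distribution with strong contamination, using $O_d(1)\,(n/\eps)^{O(d)}$ samples and time, by an algorithm that outputs a degree-$d$ PTF of error $O_d\big(\opt\log^{O(d)}(1/\opt)\big)+\eps$.
\end{theorem}

\paragraph{Discussion}
Theorem~\ref{thm:main} contains the theorem of~\cite{DKKLZ24}, since $\opt\log^{O(d)}(1/\opt)=O_{c,d}(\opt^{1-c})$ and a PTF is a decision list of length one. That paper asks whether error $\tilde O_d(\opt)$ or $O_d(\opt)$ is achievable. We obtain the former and leave the latter open. We have not tried to optimize the power of the logarithm.

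Our main purpose is simplicity. The proof in~\cite{DKKLZ24} constructs super non-singular decompositions by transfinite induction, compares their Gaussian images with mixtures of Gaussians, transfers (anti-)concentration through conditioning, and runs a robust perceptron on a recursive partition of space. We use none of these steps and no lemma of that paper. Our algorithm is a single loop, each round of which solves an eigenvalue problem and two convex programs. Its analysis uses hypercontractivity, the Carbery--Wright inequality, and textbook facts about sampling and convex optimization.

\subsection{Prior Work}

Error $\opt+\eps$ is attainable in time $n^{\poly(d/\eps)}$, for label noise by polynomial regression~\cite{KKMS08,PSW26} and for strong contamination by~\cite{KSTV26}. Statistical query algorithms cannot avoid an exponent that grows with $1/\eps$~\cite{DKPZ21}. In fully polynomial time, error $O(\opt)+\eps$ is known for halfspaces~\cite{ABL17,DKS18}. For general $d$, the bound $\tilde O_d(\opt^{1/(d+1)})+\eps$ of~\cite{DKS18} was improved by~\cite{DKKLZ24}, which is the closest work and the only earlier proof of its theorem that we know. The recent partitioning methods of~\cite{DKM26,DIKM26} give constant-factor guarantees, in time quasi-polynomial in $1/\eps$, for PTFs that depend on few directions. We make no such assumption.

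Several of our ingredients have precedents. Klartag and Regev~\cite{KR11} used hypercontractivity to show that random subspaces sample small sets well, and Lemma~\ref{lem:cloud} is an easy statement in that spirit. Lemma~\ref{lem:det} is the standard determinant argument, familiar from outlier removal~\cite{BFKV96,DV04} and from bounds on the eluder dimension~\cite{RV13}. Our greedy selection of points resembles the barycentric spanners of~\cite{AK08}. Soft outlier removal followed by hinge-loss optimization comes from~\cite{ABL17}, filtering against the known moments of polynomials from~\cite{DKS18}, and rescaling each example separately is the idea behind Forster transforms in learning~\cite{DKT21}. What we add is the use of random subspaces to make the determinant argument dimension-free, and the algorithm built on it.

\subsection{Organization}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:structure} proves two structural results, neither of which involves labels. Section~\ref{sec:learning} presents the algorithm and proves the main theorem.

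\section{Technical Overview}\label{sec:overview}

Let $\alpha$ be an upper bound on the noise rate, and let $D$ be a suitable power of $\log(1/\alpha)$.

\paragraph{Prior Work: Localization via Partitioning}
Convex methods find a polynomial whose sign is reliable wherever its absolute value is not small. However, a degree-$d$ polynomial of unit norm can be smaller than $t$ on a set of measure $t^{1/d}$, so a large region is left over. One would like to repeat the method inside that region, but there polynomials need not be concentrated or anti-concentrated. Most of~\cite{DKKLZ24} is devoted to cutting the region into pieces on which they are.

\paragraph{Our Approach: Learning with an Envelope}
We never restore these properties. We keep a positive function $b$, the \emph{envelope}, and measure each polynomial $p$ by the ratio $p/b$. In each round we look for a polynomial $q$ that is
\begin{itemize}
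\item \emph{safe}: $fq>-b/D$ outside a set of measure $\poly(D)\,\alpha$; and
\item \emph{large}: $|q|>Db$ on a set of measure at least $\alpha^{O(d)}$.
\end{itemize}
We then replace $b$ by $\max(b,|q|)$. At a typical point where the envelope has been raised, the largest of the $q$'s has the correct sign and outweighs the mistakes of the others. So we output the sign of their sum. We need to show that there are few rounds, and to find $q$.

\subsection{Dimension Reduction via Random Subspaces}
A determinant argument bounds the number of rounds by the dimension of the space of polynomials times a logarithm. This is useless in dimension $n^d$. But the argument needs only one point from each of the sets $\{|q|>Db\}$, and one random subspace of polylogarithmic dimension meets a constant fraction of these sets. On that subspace the polynomials have polylogarithmic dimension, and so there are at most $D$ rounds (Proposition~\ref{prop:rounds}).

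The same two facts give a \emph{coreset}: a weight function of total mass $D\theta$ that detects, for every polynomial $p$, how large $|p|/b$ is on its top $\theta$-fraction (Proposition~\ref{prop:coreset}).

\subsection{Finding a Large Polynomial}
We use coresets at the noise level $\alpha$ and at the coarser level $\beta=D^5\alpha$. If some polynomial is much larger on the first than on the second, an eigenvector computation finds one. After scaling, it is large but exceeds $b$ only on a set of measure $\beta$. We add it to the envelope and give up on that set. Otherwise no polynomial has such a spike. In particular the target polynomial has none, so after filtering the corrupted examples have little effect on it. Then maximizing the correlation with the labels on the coarse coreset, subject to small hinge loss, yields a safe and large $q$. This can fail only when the required multiple of the target has enormous norm. In that case anti-concentration shows that the envelope has already been raised at nearly all points.

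\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Terminology}
We write $\gamma$ for the standard Gaussian measure on $\R^n$ and $\E$ for expectation under $\gamma$. Other expectations carry a subscript. For a measure $\nu$ we write $\nu[\psi]=\int\psi\,d\nu$. We put $t_+=\max(t,0)$ and $t_-=\max(-t,0)$, and $|w|$ is the Euclidean norm of a vector $w$. Running times count arithmetic operations on reals and random draws.

Let $\cP$ be the space of polynomials on $\R^n$ of degree at most $d$, with norm $\|p\|=\E[p^2]^{1/2}$. Let $h_1,\dots,h_H$ be its orthonormal Hermite basis, so that $H\le(n+1)^d$. The target is $f=\sign(p^*)$ with $p^*\in\cP$, and we may assume $p^*\neq0$.

\paragraph{Global Parameters}
Throughout, $\alpha>0$ is sufficiently small given $d$, and
\[
D=\lceil\ln^{2d+2}(1/\alpha)\rceil,\qquad \beta=D^5\alpha,\qquad B=\alpha^{-d-1},\qquad R=D^5B .
\]
Thus $D$ exceeds each quantity of the form $O_d(\ln^{2d+1}(1/\alpha))$ that appears below, including each constant.

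\subsection{(Anti-)Concentration under the Gaussian Measure}

\begin{fact}[Hypercontractivity~\cite{Nel73}; see {\cite[Chapters 9 and 11]{OD14}}]\label{fact:hyper}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\x,\x'$ are $\rho$-correlated standard Gaussian vectors, with $\rho\in[-1,1]$, then for every measurable set $A$ we have $\pr[\x\in A,\ \x'\in A]\le\gamma(A)^{2/(1+|\rho|)}$.
\item Every $p\in\cP$ satisfies $\E[p^4]\le 9^d\|p\|^4$.
\end{enumerate}
\end{fact}

\begin{fact}[Carbery--Wright~\cite{CW01}]\label{fact:cw}
For nonzero $p\in\cP$ and $t>0$, we have $\gamma(|p|\le t\|p\|)=O(d\,t^{1/d})$.
\end{fact}

\subsection{Envelopes and Tame Polynomials}
Let $b_0=(1+\frac1H\sum_i h_i^2)^{1/2}$. Then $b_0\ge1$ and $\E[b_0^2]=2$. An \emph{envelope} is a function of the form $b=\max(b_0,|g_1|,\dots,|g_s|)$ with $g_1,\dots,g_s\in\cP$. When the envelope is understood, we write $\bar p=p/b$. By Cauchy--Schwarz,
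\begin{equation}\label{eq:bounded}
|\bar p(\x)|\le\sqrt H\,\|p\|\qquad\text{for all }\x\in\R^n .
\end{equation}

\begin{definition}[Tame Polynomial]
Let $K>0$. A polynomial $p$ is \emph{$K$-tame} for $b$ if $\E[(\bar p^2-K^2)_+]\le\alpha K^2$.
\end{definition}

If $p$ is $K$-tame and $u:\R^n\to[0,1]$, then
\begin{align}
\E[u\bar p^2]&\le K^2(\E[u]+\alpha), & \E[u|\bar p|]&\le K(\E[u]+\alpha),\label{eq:upper}\\
\E[u\bar p^2]&\le K\,\E[u|\bar p|]+\alpha K^2.\label{eq:lower}
\end{align}
The first bound is immediate, the second follows from it by Cauchy--Schwarz, and the third follows from the inequality $t^2\le K|t|+(t^2-K^2)_+$.

\section{Envelopes and Coresets via Random Subspaces}\label{sec:structure}

This section proves the following two statements.

\begin{proposition}[Envelopes Cannot Grow for Long]\label{prop:rounds}
Let $b_1,\dots,b_D$ be envelopes, and let $g_1,\dots,g_D\in\cP$ have norm at most $R$. Suppose that $|g_t|\le b_s$ whenever $t<s$. Then some $g_t$ is $D$-tame for $b_t$.
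\end{proposition}

\begin{proposition}[Coreset]\label{prop:coreset}
For every envelope $b$ and every $\theta\in[\alpha,1/2]$ there is a function $u_\theta:\R^n\to[0,1]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\E[u_\theta]\le D\theta$.
\item If $p\in\cP$ and $K>0$ satisfy $\E[u_\theta\bar p^2]\le\theta K^2/20$, then
\[
\gamma(|\bar p|>K)\le\theta\qquad\text{and}\qquad\E[(\bar p^2-K^2)_+]\le\theta K^2 .
\]
\item Given any $\x$, a random bit with mean $u_\theta(\x)$ can be drawn using $\poly(H/\alpha)$ operations and evaluations of $b$.
\end{enumerate}
\end{proposition}

Both follow by applying one determinant bound to the values of polynomials on a random low-dimensional set of points.

\subsection{Clouds}
For $m\ge2$ let $k=\lceil5\ln^2m\rceil$. Let $\G$ be an $n\times k$ matrix of independent standard Gaussians, and let $\bv_1,\dots,\bv_m$ be independent and uniform in $\{\pm k^{-1/2}\}^k$. We call $Z=(\z_1,\dots,\z_m)$, where $\z_j=\G\bv_j$, a \emph{cloud of size $m$}. Each $\z_j$ has law $\gamma$.

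\begin{lemma}\label{lem:cloud}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every cloud, the space $\{(p(\z_1),\dots,p(\z_m)):p\in\cP\}$ has dimension at most $(k+1)^d$.
\item Every measurable set $A$ satisfies $\pr_Z[Z\text{ meets }A]\ge\frac14\min(1,m\gamma(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\bv\mapsto p(\G\bv)$ is a polynomial of degree at most $d$ in $k$ variables.

For (b), we may pass to a subset of $A$ and assume that $a=\gamma(A)\in(0,1/m]$. Fix $i\ne j$. Given $\bv_i$ and $\bv_j$, the points $\z_i,\z_j$ are $\rho$-correlated with $\rho=\bv_i\cdot\bv_j$. By Fact~\ref{fact:hyper}(a), both lie in $A$ with probability at most
\[
a\cdot a^{(1-|\rho|)/(1+|\rho|)}\le a\cdot m^{-(1-|\rho|)/(1+|\rho|)}\le a\,m^{2|\rho|-1}.
\]
Since $\rho$ is an average of $k$ independent signs, $\E_\rho[m^{2|\rho|}]\le2\exp(2\ln^2m/k)<3$. So the number $X$ of indices $j$ with $\z_j\in A$ has mean $ma$ and second moment at most $ma+3ma$. By Cauchy--Schwarz, $\pr_Z[X>0]\ge(ma)^2/(4ma)=ma/4$.
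\end{proof}

\subsection{A Determinant Bound}

\begin{lemma}\label{lem:det}
Let $W$ be a subspace of $\R^m$ and let $\lambda>0$. Suppose that $w_1,\dots,w_T\in W$ and $j_1,\dots,j_T\in[m]$ satisfy
\[
w_t(j_t)^2>\lambda|w_t|^2+\sum_{s<t}w_t(j_s)^2\qquad\text{for all }t .
\]
Then $T\le\dim(W)\log_2(1+1/\lambda)$.
\end{lemma}

\begin{proof}
Consider the positive definite forms $Q_t(w)=\lambda|w|^2+\sum_{s\le t}w(j_s)^2$ on $W$. We have $Q_t\ge Q_{t-1}$ and $Q_t(w_t)>2Q_{t-1}(w_t)$. Relative to $Q_{t-1}$, all eigenvalues of $Q_t$ are therefore at least $1$ and one exceeds $2$, so $\det Q_t>2\det Q_{t-1}$. The hypothesis forces the $j_t$ to be distinct, so $Q_T\le(1+1/\lambda)Q_0$. Hence $2^T\le(1+1/\lambda)^{\dim W}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rounds}}
Suppose that no $g_t$ is $D$-tame for $b_t$, and let $A_t=\{|g_t|>Db_t\}$. By $b_t\ge1$, Cauchy--Schwarz and Fact~\ref{fact:hyper}(b),
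\[
\alpha<\E[(g_t^2/b_t^2-D^2)_+]\le\E[g_t^2\mathbf 1_{A_t}]\le3^dR^2\gamma(A_t)^{1/2}.
\]
So $\gamma(A_t)\ge1/m$ for $m=\lceil9^dR^4/\alpha^2\rceil=\alpha^{-O(d)}$. A cloud of size $m$ meets $A_t$ with probability at least $1/4$. By Markov's inequality, it satisfies $\sum_jg_t(\z_j)^2\le8mR^2$ with probability at least $7/8$. Hence there is a cloud for which both events hold for every $t$ in a set $I$ of size at least $D/8$.

For $s\in I$ choose a point $\x_s\in A_s$ of this cloud. Let $W\subseteq\R^I$ be the space of vectors $(p(\x_s)/b_s(\x_s))_{s\in I}$ with $p\in\cP$. Its dimension is at most $(k+1)^d$. The vector $w_t\in W$ given by $p=g_t$ satisfies
\[
|w_t(t)|>D,\qquad |w_t(s)|\le1\ \text{ for }s>t,\qquad|w_t|^2\le8DmR^2 .
\]
With $\lambda=1/(8DmR^2)$ we get $\lambda|w_t|^2+\sum_{s>t}w_t(s)^2\le D<w_t(t)^2$. Applying Lemma~\ref{lem:det} to $I$ in decreasing order gives
\[
D/8\le(k+1)^d\log_2(1+8DmR^2)=O_d(\ln^{2d+1}(1/\alpha)),
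\]
which contradicts the choice of $D$.\qed

\subsection{Proof of Proposition~\ref{prop:coreset}}
Let $m=\lceil1/\theta\rceil\le2/\theta$. Given a cloud of size $m$, let $W=\{(\bar p(\z_j))_{j\in[m]}:p\in\cP\}$, and build a set $U\subseteq[m]$ greedily, starting from the empty set. As long as there is an index $j$ for which some $w\in W$ has
\[
w(j)^2>\frac{|w|^2}{2m}+\sum_{i\in U}w(i)^2,
\]
add the smallest such $j$ to $U$. This test compares two quadratic forms, so it takes polynomial time. By Lemmas~\ref{lem:cloud}(a) and~\ref{lem:det}, the process stops with $|U|\le(k+1)^d\log_2(1+2m)\le D$. Since $|w|^2\le m\max_jw(j)^2$, at that time
\begin{equation}\label{eq:max}
\max_{j}\bar p(\z_j)^2\le2\sum_{j\in U}\bar p(\z_j)^2\qquad\text{for all }p\in\cP .
\end{equation}

To define $u_\theta(\x)$, draw $\G,\bv_1,\dots,\bv_m$ and a uniform index $J\in[m]$, and replace $\G$ by $\G+(\x-\G\bv_J)\bv_J^\top$. The resulting cloud has $\z_J=\x$. Let $u_\theta(\x)$ be the probability that $J\in U$ for this cloud. This gives (c). If $\x\sim\gamma$, then the replacement only resamples the component $\G\bv_J$ of $\G$, so the cloud has its usual law and is independent of $J$. Thus every function $g\ge0$ satisfies
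\begin{equation}\label{eq:u}
\E[u_\theta g]=\frac1m\,\E_Z\Big[\sum_{j\in U}g(\z_j)\Big].
\end{equation}
Taking $g=1$ gives (a).

For (b), let $Y=\max_j\bar p(\z_j)^2$. By \eqref{eq:max} and \eqref{eq:u}, $\E_Z[Y]\le2m\,\E[u_\theta\bar p^2]\le K^2/5$. For $s\ge K^2$ we therefore have $\pr_Z[Y>s]\le1/5<1/4$. So Lemma~\ref{lem:cloud}(b), applied to the set $\{\bar p^2>s\}$, yields
\[
\gamma(\bar p^2>s)\le\frac4m\,\pr_Z[Y>s]\le4\theta\,\pr_Z[Y>s].
\]
Setting $s=K^2$ gives the first claim of (b). Integrating over $s\ge K^2$ gives $\E[(\bar p^2-K^2)_+]\le4\theta\,\E_Z[Y]\le\theta K^2$, which is the second.\qed

\section{Learning Polynomial Threshold Functions using Envelopes}\label{sec:learning}

\begin{theorem}[Main Algorithmic Result, Formal Statement]\label{thm:formal}
Let $\eps,\delta\in(0,1/2)$. There is an algorithm that takes an $\opt$-corrupted sample of size $O_d(1)\,(n/\eps)^{O(d)}\log(1/\delta)$, runs in time $O_d(1)\,(n/\eps)^{O(d)}\log(1/\delta)$, and with probability at least $1-\delta$ outputs a degree-$d$ PTF of error at most
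\[
O_d\big(\opt\,\ln^{20d+20}(1/\opt)\big)+\eps .
\]
The algorithm does not need to know $\opt$.
\end{theorem}

The theorem follows from the next proposition by trying several values of $\alpha$. Put $L=HR$.

\begin{proposition}\label{prop:learn}
Suppose that $\opt\le\alpha$ and $N\ge\poly(L)\log(1/\delta)$, for a sufficiently large polynomial. Then Algorithm~1 below can be run in time $\poly(L)\,N$ so that, with probability at least $1-\delta$, it returns a degree-$d$ PTF of error at most $3D^{10}\alpha$.
\end{proposition}

We assume $\opt\le\alpha$ until Section~\ref{sec:final}. We first deal with the sample, then state the algorithm, analyze it, and bound its running time.

\subsection{Filtering the Sample}

The envelopes will depend on the sample, so we restrict them to a finite family. Let $\cG$ be the set of $p\in\cP$ with $\|p\|\le R$ whose Hermite coefficients are integer multiples of $L^{-10}$. An envelope is \emph{admissible} if it is formed from at most $2D$ elements of $\cG$. We write $u=u_\beta$ for the coarse coreset of the envelope under discussion.

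Let $\hat\gamma$ be the empirical distribution of the clean sample. Call the clean sample \emph{good} if $|\hat\gamma[\psi]-\E[\psi]|\le\alpha$ whenever $\psi$ is one of
\[
\bar p^2,\qquad(\bar p^2-K^2)_+,\qquad uf\bar p,\qquad\min(1,D(f\bar p)_-),
\]
for an admissible envelope, a polynomial with $\|p\|\le R$, and $K\in\{D,D^2\}$.

By \eqref{eq:bounded}, these functions are bounded by $L^2$ and are $2L$-Lipschitz in $p$. So it suffices to have accuracy $\alpha/2$ for all $p\in\cG$. This leaves at most $5|\cG|^{2D+1}=\exp(\poly(L))$ functions. By Hoeffding's inequality and a union bound, the clean sample is good with probability at least $1-\delta/2$. From now on we assume that it is.

\begin{definition}[Filtered Sample]
A \emph{filtered sample} for $b$ is a measure $\mu$ on $\R^n\times\{\pm1\}$ that puts mass $a_i/N$ on the $i$-th example of the corrupted sample, where $a_i\in[0,1]$, such that $\mu$ has total mass at least $1-2\alpha$ and
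\[
\mu[\bar p^2]\le\E[\bar p^2]+4\alpha\qquad\text{whenever }\|p\|\le R .
\]
\end{definition}

For admissible $b$ such a measure exists: take $a_i=1$ on the untouched examples and $a_i=0$ on the inserted ones. Below, $y$ denotes the label of an example.

\begin{lemma}\label{lem:filter}
Let $\mu$ be a filtered sample for an admissible envelope, let $\|p\|\le R$, and let $K\in\{D,D^2\}$.
\begin{enumerate}[label=(\alph*)]
\item We have $\gamma(f\bar p\le-1/D)\le D\,\mu[(y\bar p)_-]+4\alpha$.
\item If $p$ is $K$-tame, then $|\mu[uy\bar p]-\E[uf\bar p]|\le9\alpha K$.
\item If $p$ is $K$-tame and $fp\ge0$ everywhere, then $\mu[(y\bar p)_-]\le4\alpha K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\hat\gamma-\nu_-+\nu_+$, where $\nu_+$ is the part of $\mu$ on the inserted examples. Then $\nu_+$ has mass at most $\alpha$, while $0\le\nu_-\le\hat\gamma$ and $\nu_-$ has mass at most $3\alpha$. For $\psi=\min(1,D(y\bar p)_-)$ we have $\hat\gamma[\psi]\le\mu[\psi]+3\alpha$, and goodness gives (a).

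If $p$ is $K$-tame, then by goodness and the definition of $\mu$,
\begin{align*}
\nu_-[\bar p^2]&\le3\alpha K^2+\hat\gamma[(\bar p^2-K^2)_+]\le5\alpha K^2,\\
\nu_+[\bar p^2]&=\mu[\bar p^2]-\hat\gamma[\bar p^2]+\nu_-[\bar p^2]\le5\alpha+5\alpha K^2\le10\alpha K^2 .
\end{align*}
By Cauchy--Schwarz, $\nu_-[|\bar p|]$ and $\nu_+[|\bar p|]$ are both at most $4\alpha K$. Together with goodness, this gives (b). It also gives (c), since there $(y\bar p)_-$ vanishes on the clean examples.
\end{proof}

\subsection{The Algorithm and its Analysis}

In the algorithm, to \emph{maximize} means to find a feasible element of $\cG$ whose objective value is within $\alpha$ of the maximum over all feasible $p\in\cP$. In particular, every envelope that occurs is admissible.

\begin{center}
\fbox{\parbox{0.94\linewidth}{
\textbf{Input:} An $\opt$-corrupted sample and a number $\alpha\ge\opt$.\\
\textbf{Output:} A degree-$d$ PTF.

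\smallskip
Set $b_1=b_0$. For $t=1,\dots,D$, do the following with the envelope $b=b_t$.
\begin{enumerate}
\item For $\theta\in\{\alpha,\beta\}$, compute a quadratic form $F_\theta$ on $\cP$ such that, for all $p$,
\[
\frac{\|p\|^2}{B^2}\le F_\theta(p)-\frac{20}{\theta}\,\E[u_\theta\bar p^2]\le\frac{2\|p\|^2}{B^2}.
\]
\item Let $r_t$ maximize $F_\alpha(r)$ subject to $F_\beta(r)\le1$.
\item Compute a filtered sample $\mu$ for $b$.
\item Let $q_t$ maximize $\mu[uy\bar q]$ subject to $\mu[(y\bar q)_-]\le D^8\alpha$ and $\|q\|\le R$.
\item Set $b_{t+1}=\max(b_t,|r_t|,|q_t|)$.
\end{enumerate}
Return $\sign(q_1+\dots+q_D)$.
}}

\smallskip
Algorithm 1: Envelope Learner
\end{center}

Every round is safe. Indeed, Proposition~\ref{prop:coreset}(b) with $K=1$ and Lemma~\ref{lem:filter}(a) give
\begin{equation}\label{eq:safe}
\gamma(|r_t|>b_t)\le\beta\qquad\text{and}\qquad\gamma(fq_t\le-b_t/D)\le2D^9\alpha .
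\end{equation}
The next lemma shows that each round finds a polynomial that is not tame, until the envelope has been raised at nearly all points.

\begin{lemma}[Progress]\label{lem:progress}
If $r_t$ and $q_t$ are both $D$-tame for $b_t$, then $\gamma(b_t=b_0)\le2\beta$.
\end{lemma}

\begin{proof}
We drop the subscript $t$. Let $p$ be the positive multiple of $p^*$ with $F_\beta(p)=1$. Then $fp=|p|$, and both $p$ and $r$ have norm at most $B$.

\emph{The target has no spike.} Since $r$ is $D$-tame, \eqref{eq:upper} and Proposition~\ref{prop:coreset}(a) give
\[
F_\alpha(p)\le F_\alpha(r)+\alpha\le\frac{20}{\alpha}\,D^2(D\alpha+\alpha)+2+\alpha\le D^4 .
\]
By Proposition~\ref{prop:coreset}(b) with $\theta=\alpha$, the polynomial $p$ is $D^2$-tame.

\emph{The target has large norm.} Suppose that $\|p\|<B/2$. Then $F_\beta(p)=1$ forces $\E[u\bar p^2]\ge\beta/40$, and \eqref{eq:lower} gives $\E[uf\bar p]=\E[u|\bar p|]\ge D^3\alpha/40-D^2\alpha$. By Lemma~\ref{lem:filter}(b) and (c),
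\[
\mu[uy\bar p]\ge D^3\alpha/50\qquad\text{and}\qquad\mu[(y\bar p)_-]\le4D^2\alpha .
\]
So $D^5p$ is feasible in Step 4, and therefore $\mu[uy\bar q]\ge D^8\alpha/50-\alpha$. But $q$ is $D$-tame, so Lemma~\ref{lem:filter}(b) and \eqref{eq:upper} give
\[
\mu[uy\bar q]\le D(D\beta+\alpha)+9D\alpha\le2D^7\alpha .
\]
This is a contradiction. Hence $\|p\|\ge B/2$.

\emph{The envelope is high.} At any point where $b=b_0$, at least one of the following holds:
\[
|p|>b,\qquad b_0>1/\alpha,\qquad|p|\le1/\alpha\le2\alpha^d\|p\| .
\]
The first event has measure at most $\beta$, by $F_\beta(p)=1$ and Proposition~\ref{prop:coreset}(b). The second has measure at most $2\alpha^2$, by Markov's inequality. The third has measure $O(d\alpha)$, by Fact~\ref{fact:cw}. The total is at most $2\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:learn}, error bound]
There is a round in which $r_t$ and $q_t$ are both $D$-tame for $b_t$. Otherwise we could let $g_t$ be one of the two that is not, contradicting Proposition~\ref{prop:rounds}. Since envelopes only increase, Lemma~\ref{lem:progress} shows that the final envelope $b=b_{D+1}$ exceeds $b_0$ outside a set of measure $2\beta$. By \eqref{eq:safe}, all points outside a set of measure $2\beta+D(\beta+2D^9\alpha)\le3D^{10}\alpha$ satisfy
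\[
b>b_0,\qquad\text{and}\qquad|r_t|\le b_t,\quad fq_t>-b/D\quad\text{for all }t .
\]
Fix such a point. No $r_t$ raises the envelope there, so $b=|q_s|$ for some $s$. Since $fq_s>-b/D$, we must have $fq_s=b$. Therefore $f\sum_tq_t\ge b-(D-1)b/D>0$, and the point is classified correctly.
\end{proof}

\subsection{Implementation}

\begin{proof}[Proof of Proposition~\ref{prop:learn}, running time]
\emph{Estimates.} By \eqref{eq:bounded} and Proposition~\ref{prop:coreset}(c), each of $\E[u_\theta\bar h_i\bar h_j]$, $\E[\bar h_i\bar h_j]$ and $\mu[uy\bar h_i]$ is the mean of a random variable bounded by $H$ that can be drawn in time $\poly(L)$. Using fresh randomness, we estimate each of them to within $L^{-10}$ from $\poly(L)\log(1/\delta)$ draws. By Hoeffding's inequality, all estimates in all rounds succeed with probability at least $1-\delta/2$. For Step 1, we add $\frac32\|p\|^2/B^2$ to the resulting estimate of $\frac{20}{\theta}\E[u_\theta\bar p^2]$.

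\emph{Step 3.} Let $\Sigma(p)$ be the estimate of $\E[\bar p^2]$. It is accurate to within $\alpha$ for $\|p\|\le R$. On $[0,1]^N$ consider the convex function
\[
\Phi(a)=\max\Big\{1-\alpha-\frac1N\sum_ia_i,\ \ \max_{\|p\|\le R}\big(\mu[\bar p^2]-\Sigma(p)\big)-2\alpha\Big\}.
\]
The indicator of the untouched examples has $\Phi\le0$, and any $a$ with $\Phi(a)\le\alpha$ defines a filtered sample. In the norm $(\frac1N\sum_ia_i^2)^{1/2}$, the cube has diameter $1$ and $\Phi$ is $L^2$-Lipschitz. So projected subgradient descent~\cite[Section 3.1]{Bub15} finds such an $a$ in $\poly(L)$ iterations. Each iteration takes one pass over the sample and one eigenvector computation.

\emph{Steps 2 and 4.} Step 2 is a generalized eigenvalue problem. Step 4 maximizes a linear function of $H$ variables over a convex set that lies between the balls of radii $\alpha/\sqrt H$ and $R$. The ellipsoid method~\cite[Section 2.2]{Bub15} solves it with $\poly(L)$ passes over the sample. In both steps we find a solution within $\alpha/2$ of optimal, multiply it by $1-L^{-5}$, and round its coefficients toward zero to obtain an element of $\cG$. The constraint functions $\sqrt{F_\beta}$, $\mu[(y\bar q)_-]$ and $\|q\|$ are positively homogeneous and $L$-Lipschitz, and their upper limits are at least $\alpha$. So the result is still feasible. Both objectives are at most $L^3$ on the feasible sets and change by less than $\alpha/2$.

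There are $D\le L$ rounds, so the total time is $\poly(L)\,N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal}}\label{sec:final}
Let $\alpha_0=\alpha_0(d)$ be such that Proposition~\ref{prop:learn} holds for all $\alpha\le\alpha_0$. Let $\alpha_1=c_d\eps^2$, where $c_d\le\alpha_0$ is small enough that the error bound $3D^{10}\alpha$ is at most $\eps/2$ at $\alpha=\alpha_1$. We run Algorithm~1 on the same sample, with failure probability $\delta/2$, for every $\alpha=2^i\alpha_1\le\alpha_0$ with $i\ge0$. A run that breaks down or exceeds its time bound returns the constant $1$. We output the hypothesis that makes the fewest mistakes on the corrupted sample. There are $O_d(\log(1/\eps))$ runs, and in each of them $L\le O_d(1)\,(n/\eps)^{O(d)}$. This gives the stated sample size and running time.

If $\opt>\alpha_0/2$, the claimed error bound is trivial. Otherwise some run has $\alpha\ge\opt$ and either $\alpha=\alpha_1$ or $\alpha\le2\,\opt$. With probability at least $1-\delta/2$, its hypothesis has error at most $O_d(\opt\ln^{20d+20}(1/\opt))+\eps/2$.

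Degree-$d$ PTFs have VC dimension at most $H$, and we may take $N\ge C(H+\log(1/\delta))/\eps^2$ for a large constant $C$. By the VC theorem~\cite[Chapter 4]{AB99}, with probability at least $1-\delta/2$ the error of every such PTF is within $\eps/4$ of its error rate on the clean sample. It is then within $\opt+\eps/4$ of its error rate on the corrupted sample. So the selection step adds at most $2\,\opt+\eps/2$ to the error, which proves the theorem.\qed

\end{document}
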